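# Global Stability of the Age-Structured Chemostat: Entropy Criteria and Exact Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the equilibrium of the age-structured chemostat with substrate dynamics under a constant dilution rate. We give explicit conditions for global stability that allow birth kernels of any shape and do not involve the growth function. For exponentially declining fertility, we prove that the threshold obtained by linearization is the exact threshold for global stability under all growth functions, provided that the ratio of mortality to dilution is sufficiently small or sufficiently large. We also show that this equivalence fails for general kernels: a Monod chemostat can have a periodic solution although its equilibrium is locally stable for every growth function.

## 1. Introduction

When the cells in a chemostat are distinguished by age, the population obeys a transport equation that is coupled nonlocally to the substrate. The resulting model is well posed [2] and, unlike the classical chemostat, it can oscillate. Toth and Kot [3] found limit cycles and a linearization criterion in the case of exponentially declining fertility.

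If consumption is proportional to births, the model has the form of an infection-age epidemic model, and the Volterra functional of Magal, McCluskey and Webb [4] gives global stability (see also [5]). For non-proportional kernels, the closest work, and the only global result known to us, is due to Karafyllis, Theodosis and Krstic [1]. Their Theorem 1 gives a global $KL$ estimate for $C^1$ kernels linked by two differential relations (their assumption (B)). Its further hypotheses involve auxiliary constants and, in general, the range of the growth function. For the model of [3], their global threshold can be smaller than the linear one by an arbitrarily large factor.

The statement one would most like is an analogue of the Kalman conjecture:

**(K)** *If the linearization is stable for every growth function, then the equilibrium is globally stable for every growth function.*

This paper has three results.

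* Theorem 1 gives global stability without assumption (B), under a single explicit inequality that can be checked without knowing the growth function.
* Theorem 2 shows that (K) is false in general.
* Theorem 3 proves (K) for the model of [3], including the critical parameter value, when the ratio of mortality to dilution is small or large. For intermediate ratios we fall short: the threshold is located only within a factor of two.

Our functionals use the Volterra terms of [4], the substrate integral of Hsu [6], relative entropy as in [7] and, for small mortality, the logarithmic variables of [1]. The square-root substitution used for large mortality is familiar from entropy estimates for fourth-order diffusions [8]. The reduction to complete solutions follows standard persistence theory [9].

Section 2 describes the model, Section 3 states the general results, and Section 4 treats the model of [3]. Proofs are in Section 5 and conclusions in Section 6.

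**Notation.** We write $\langle k,f\rangle=\int_0^\infty kf\,da$, $f[t]=f(t,\cdot)$ and $(K*b)(t)=\int_0^\infty K(a)b(t-a)\,da$. The Laplace transform of $K$ is $\hat K$. We set
$$H(s)=s-1-\ln s,\qquad \Phi(s)=s\ln s-s+1 .$$
The classes $K_\infty$ and $KL$ are the usual comparison classes. In the proofs, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The Age-Structured Chemostat Model

The model is
$$\partial_tf+\partial_af=-(\beta(a)+D)f, \tag{2.1}$$
$$f(t,0)=\mu(S)\langle k,f[t]\rangle, \tag{2.2}$$
$$\dot S=D(S_{in}-S)-\mu(S)\langle q,f[t]\rangle . \tag{2.3}$$
Here $D>0$ is constant, and $\beta,k,q\ge0$ are bounded and continuous with $k,q\not\equiv0$.

The state space $X$ consists of the pairs $(f,S)$ such that $S\in(0,S_{in})$, $f$ is positive, continuous, integrable and vanishes at infinity, and $f(0)=\mu(S)\langle k,f\rangle$. By [2, Theorem 1, Corollary 1 and Lemma 1], every $(f_0,S_0)\in X$ generates a unique global weak solution in $X$, given by integration along characteristics.

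Let $r(a)=\exp(-Da-\int_0^a\beta)$. We call $(\mu,S_{in})$ *admissible* if $\mu\in C^1(\mathbb R_+)$ is bounded and strictly increasing, $\mu(0)=0$, and there is $S^*\in(0,S_{in})$ with $\mu(S^*)\langle k,r\rangle=1$ and $\mu'(S^*)>0$. Only admissible pairs are considered. The equilibrium is $(f^*,S^*)$, where
$$f^*=\frac{D(S_{in}-S^*)}{\mu(S^*)\langle q,r\rangle}\,r .$$

Introduce the probability densities $K=kr/\langle k,r\rangle$ and $Q=qr/\langle q,r\rangle$, and put
$$z=\frac{S_{in}-S}{S_{in}-S^*},\qquad \bar z=\frac{S_{in}}{S_{in}-S^*},\qquad G(z)=\frac{\mu(S)}{\mu(S^*)} .$$
Then $G$ is strictly decreasing on $[0,\bar z]$ and $G(1)=1$. Solutions have the form $f(t,a)=f^*(a)b(t-a)$, and the model becomes
$$b=gx,\qquad x=K*b,\qquad y=Q*b,\qquad \dot z=D(gy-z),\qquad g=G(z). \tag{2.4}$$

With $\bar K(a)=\int_a^\infty K$, the total reproductive value $w=\bar K*b$ is a bounded linear functional of $f[t]\in L^1$. It satisfies
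$$\dot w=(g-1)x. \tag{2.5}$$
Denoting its equilibrium value by $w^*$, we measure deviations by
$$\Psi(f,S)=|S-S^*|+\|f-f^*\|_1+\|f-f^*\|_\infty+|\ln(w/w^*)| .$$
The characteristic function of the linearization is
$$\Xi(\lambda)=(\lambda+D)(1-\hat K)+\gamma D(1-\hat K+\hat Q),\qquad \gamma=-G'(1)>0 .$$

**Definition 1:** *A complete solution is a continuous solution $(b,z)$ of (2.4) on $\mathbb R$ with $0<\inf b\le\sup b<\infty$ and $0<\inf z\le\sup z<\bar z$. It is trivial if $b\equiv z\equiv1$.*

## 3. Main Results

We call the equilibrium *uniformly globally asymptotically stable* (UGAS) if $\Psi(f[t],S(t))$ is bounded by a $KL$ function of $\Psi(f_0,S_0)$ and $t$. We also consider the stronger estimate
$$\Psi(f[t],S(t))\le \exp(-\sigma t)\,C(\Psi(f_0,S_0)),\qquad t\ge0,\ (f_0,S_0)\in X, \tag{3.1}$$
where $C\in K_\infty$ and the rate $\sigma>0$ does not depend on the initial state. We keep one assumption from [1].

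**(A)** *There is $R>0$ with $k\le Rq$.*

**Lemma 1:** *Suppose that (A) holds and that every complete solution is trivial. Then the equilibrium is UGAS. If in addition $\Xi$ has no zeros in $\operatorname{Re}\lambda\ge0$, then (3.1) holds.*

**Theorem 1:** *Suppose that $|Q-K|\le\varepsilon K$ for some $\varepsilon\in(0,3/4)$, and let $N=D^{-1}\sup_{a}\exp(Da)K(a)$. Then (3.1) holds under either of the following conditions.*

*(a)* $\;N\min\{\bar z,\,6N^2\}\,\varepsilon^2<(1-\varepsilon)(1-4\varepsilon/3)$.

*(b) $\;k\in C^1$, $\;k'\le(D+\beta-\eta)k$ for some $\eta>0$, and $\;\varepsilon\big(2\sqrt{K(0)/\eta}+4/3\big)<1$.*

**Remarks on Theorem 1:**

**(a)** The number $\varepsilon$ measures how much the consumption per birth, $q/k$, varies with age. Condition (b), and condition (a) with $6N^2$, give stability for all admissible pairs at once.

**(b)** Condition (a) allows every continuous birth kernel, including a finite reproductive window. Such kernels are excluded by assumption (B) of [1], which implies $k\in C^1$ and $k'\ge-Ck$.

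**(c)** Theorem 1 does not contain [1, Theorem 1], since $Q/K$ is unbounded in the example of [1]. That example is the subject of Section 4.

The next result disproves (K). Its kernels are smooth and satisfy (A).

**Theorem 2:** *Let $k(a)=\exp(-3a)$, $q(a)=1+8\exp(-3a)$ and $\beta\equiv1-D$, where $0<D\le1$. For every admissible pair, $\Xi$ has no zeros in $\operatorname{Re}\lambda\ge0$. However, for every sufficiently small $D$ there is an admissible pair, with $\mu$ of Monod type, for which (2.1)–(2.3) has a nonconstant periodic solution in $X$.*

## 4. Illustrative Example

The model of [3] is given by
$$\beta\equiv L\ge0,\qquad q\equiv1,\qquad k(a)=Y\exp(-\tilde ka),\qquad Y>0,\ \tilde k\ge0. \tag{4.1}$$
Proposition 1 of [1] proves global stability for $\tilde k<k_0:=4D+4\sqrt{D(D+L)}$. The local criterion of [3], recalled in [1, (4.10)], leads to the number
$$k_c=L+4D+2\sqrt{2D(L+2D)} .$$

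**Theorem 3:** *There are absolute constants $0<c_0<C_0$ such that the following hold for (4.1).*

*(i) If $\tilde k>k_c$, the equilibrium is unstable for some admissible pair of Monod type.*

*(ii) If $\tilde k\le D+L$, then (3.1) holds for every admissible pair.*

*(iii) Let $L/D\le c_0$ or $L/D\ge C_0$. Then the equilibrium is UGAS for every admissible pair if and only if $\tilde k\le k_c$. If $\tilde k<k_c$, then (3.1) holds.*

**Remarks on Theorem 3:** Part (i) is the linear analysis of [3], included for completeness. We have $k_0<k_c$ for every $L>0$, and $k_0/k_c\to0$ as $L/D\to\infty$.

Since $k_c\to L$ as $D\to0$, parts (i) and (ii) give a second exact statement: *the equilibrium is UGAS for all $D>0$ and all admissible pairs if and only if $\tilde k\le L$.*

The constants $c_0,C_0$ come from a compactness argument and are not explicit. For every value of $L/D$ we have $k_0+(D+L)>k_c$. Hence (ii) and [1] together cover at least the range $\tilde k\le k_c/2$.

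## 5. Proofs

**Proof of Lemma 1:** Consider all solutions with $\Psi(f_0,S_0)\le\Psi_0$. In Steps 1 and 2, constants depend only on $\Psi_0$ and the model.

*Step 1: persistence.* As in [1, Lemma 2], (A) gives
$$\tfrac{d}{dt}(\|f\|_1+RS)\le D(RS_{in}-\|f\|_1-RS).$$
Thus $\|f\|_1$, $x$, $y$, $b$ and $|\dot w|$ are at most $C$ for $t\geq0$, and $\dot S\ge DS_{in}-CS$. Hence there are $t_1>0$ and $g_0\in(0,1)$ such that $w\ge c$ on $[0,t_1]$ and $g\ge g_0$ on $[t_1,\infty)$.

Choose $h>0$ with $h\|K\|_\infty G(0)\le1/2$, so that $\bar K\ge1/2$ on $[0,h]$. For $t\ge t_1$ and $0\le s\le h$, let $I$ be the contribution to $\int_t^{t+s}x$ of the individuals born before time $t$. Then $I\le w(t)$ and $I\le\int_t^{t+s}x\le I+\frac12\int_t^{t+s}x$. Therefore
$$\int_t^{t+h}x\le2w(t),\qquad w(t+s)\ge w(t)-I+\tfrac12g_0I\ge\tfrac12g_0w(t). \tag{5.1}$$

Suppose that $w\le\theta$ on $[t_0,t]$, where $t_0\ge t_1$. Individuals born before $t_0$ contribute at most $C\exp(-D(t-t_0))$ to $y(t)$, and $Q(a)\le C\exp(-Da)$. The first inequality in (5.1) therefore gives
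$$z(t)\le C\big(\theta+\exp(-D(t-t_0)/2)\big).$$
For a small fixed $\theta\le w(t_1)$, it follows that $z(t)<1$, and hence $\dot w(t)>0$, once $t-t_0$ exceeds a fixed time $T$. By (5.1), $w$ loses at most a fixed factor during time $T$. Consequently $w\ge c$ for all $t\geq0$, and $\Psi$ is uniformly bounded.

*Step 2: attractivity.* Suppose that $(b,z)$ does not tend to $(1,1)$ uniformly over these solutions. Translate a sequence of them by suitable times $t_n\to\infty$. Since $K,Q\in L^1$ and $b$ is bounded, the Arzelà–Ascoli theorem gives a nontrivial bounded solution of (2.4) on $\mathbb R$ with $g\ge g_0$ and $w\ge c$.

Since $\bar K\in L^1$, there is $l>0$ with $\int_{t-l}^tb\ge c$ for all $t$. Some convolution power $K^{*j}$ is bounded below by a positive constant on an interval of length $l$. Thus $b\ge g_0^jK^{*j}*b\ge c$, and then $z\ge c$. Also $\sup z<\bar z$, because $g\ge g_0$. The limit is a nontrivial complete solution, which is a contradiction.

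The formula $f(t,a)=f^*(a)b(t-a)$ now shows that $\Psi\to0$ uniformly. On bounded time intervals, Gronwall's inequality gives continuous dependence at the equilibrium (see [1, Lemma 1]). Uniform boundedness, uniform attractivity and continuous dependence yield the $KL$ estimate.

*Step 3: the rate.* The vector $\xi=(x-1,y-1,z-1)$ solves a Volterra equation on $\mathbb R_+$ of the form
$$\xi=\mathcal K*\xi+\mathcal K_1*o(|\xi|)+F .$$
Both kernels are $O(\exp(-Dt))$, $|F(t)|\le C\Psi(f_0,S_0)\exp(-Dt)$, and $\det(I-\hat{\mathcal K})=\Xi(\lambda)/(\lambda+D)$. The determinant tends to $1$ at infinity in $\operatorname{Re}\lambda\ge-D/2$. So it has no zeros in $\operatorname{Re}\lambda\ge-\sigma$ for some $\sigma\in(0,D/2)$.

By the Paley–Wiener theorem [10, Chapter 2], the resolvent of $\mathcal K$ is then integrable with weight $\exp(\sigma t)$. As long as $\xi$ is small,
$$\sup_{s\le t}\exp(\sigma s)|\xi(s)|\le C\Psi(f_0,S_0)+\tfrac12\sup_{s\le t}\exp(\sigma s)|\xi(s)| .$$
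Hence $\Psi\le C\Psi(f_0,S_0)\exp(-\sigma t)$ for small initial deviations. Together with the $KL$ estimate, this gives (3.1). ◁

We will repeatedly use the following *invariance argument*. Along a complete solution, $b,x,y,z,\dot z$ are uniformly continuous. Suppose that a bounded functional satisfies $\dot V\le-\mathcal D$, where $\mathcal D\ge0$ is uniformly continuous. Suppose also that $\mathcal D\to0$ forces $(b,z)\to(1,1)$, and that $\mathcal D\equiv0$ forces triviality. By Barbalat's lemma, the solution tends to $(1,1)$ as $t\to\pm\infty$. Each functional used below then has the same limit at both ends. Hence $\mathcal D\equiv0$ and the solution is trivial.

**Proof of Theorem 1:** Assumption (A) holds because $Q\ge(1-\varepsilon)K$. Take a complete solution and put
$$\rho=\frac yx,\qquad \phi(a)=\frac{b(t-a)}{x(t)},\qquad I_0=\int KH(\phi),\qquad I_1=\int K\Phi(\phi).$$
We have $|\rho-1|\le\varepsilon$ and $\rho-1=\int(Q-K)(\phi-1)$. The quantities $I_0,I_1$ are the two relative entropies of the densities $K$ and $K\phi$. Pinsker's inequality gives
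$$(\rho-1)^2\le2\varepsilon^2\min\{I_0,I_1\}. \tag{5.2}$$

Let $V_0=D^{-1}\int_z^1\ln G+\bar K*H(b)$. The derivative of the second term is $H(b)-K*H(b)=(g-1)x-\ln g-I_0$. Therefore
$$\dot V_0=(z-1)\ln g-I_0-x\big[\rho\Phi(g)+(\rho-1)(g-1)\big], \tag{5.3}$$
and $(z-1)\ln g<0$ unless $z=1$.

For all $s$ we have $s(g-1)-\Phi(g)\le\exp(s)-1-s$. For $|s|<3$, the right side is at most $s^2/(2-2|s|/3)$. Hence, for $\nu>\varepsilon/3$,
$$\nu\Phi(g)+(\rho-1)(g-1)\ge-\frac{(\rho-1)^2}{2(\nu-\varepsilon/3)}. \tag{5.4}$$

*Case (a).* Let $\zeta=D\exp(-D\,\cdot)*b$. Then $x\le N\zeta$ and $w\le N\zeta/D$. Since $gy\ge(1-\varepsilon)b$, we also have $z\ge(1-\varepsilon)\zeta$. In particular, $x\le N\bar z/(1-\varepsilon)$.

Next, $w\le\bar w:=N/(D(1-\varepsilon))$ whenever $z\le1$, and $w$ decreases while $z>1$. If $z>1$ on a whole half-line $(-\infty,t]$, then (2.5) forces $\liminf_{s\to-\infty}z(s)=1$. Thus $w\le\bar w$ at all times.

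With $h=1/(2ND)$ we have $\bar K\ge1/2$ on $[0,h]$, so $\int_{t-h}^tb\le2\bar w$. Summing over intervals of length $h$ gives $\zeta\le2D\bar w(1+2N)$. Since $N\ge1$, we obtain $x\le6N^3/(1-\varepsilon)$.

By condition (a), therefore, $\varepsilon^2\sup x<1-4\varepsilon/3$. Now (5.2), (5.3), and (5.4) with $\nu=\rho$ yield
$$\dot V_0\le(z-1)\ln g-c(\rho-1)^2. \tag{5.5}$$

*Case (b).* Here $K'\le-\eta K$. Differentiating $xI_1=K*(b\ln b)-x\ln x$ gives
$$\frac d{dt}(xI_1)=x\Big[K(0)\Phi(g)+\int K'\Phi(\phi)\Big]\le x\big[K(0)\Phi(g)-\eta I_1\big].$$
Put $\theta=1-4\varepsilon/3$ and $V=V_0+\theta xI_1/(2K(0))$. Using (5.2), and (5.4) with $\nu=\rho-\theta/2$, we get
$$\dot V\le(z-1)\ln g-x(\rho-1)^2\Big[\frac{\theta\eta}{4K(0)\varepsilon^2}-\frac1\theta\Big].$$
The bracket is positive by condition (b), so $V$ satisfies (5.5).

In both cases the invariance argument applies. Indeed, $z\to1$ implies $\dot z\to0$ and $y\to1$, and $b=gy/\rho$.

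It remains to examine $\Xi$. For $\operatorname{Re}\lambda\ge0$, the Cauchy–Schwarz inequality gives
$$|\hat Q-\hat K|=\Big|\int(Q-K)(\exp(-\lambda a)-\hat K)\,da\Big|\le\sqrt{1-|\hat K|^2}.$$
Moreover, $2\operatorname{Re}(1-\hat K)=|1-\hat K|^2+1-|\hat K|^2$. Hence $\operatorname{Re}\big[(1+\hat Q-\hat K)\overline{(1-\hat K)}\big]\ge0$, and
$$\operatorname{Re}\big[\Xi\,\overline{(1-\hat K)}\big]\ge D|1-\hat K|^2 .$$
The right side vanishes only at $\lambda=0$, and $\Xi(0)=\gamma D>0$. Lemma 1 completes the proof. ◁

From now on we write $e=g-1$.

**Proof of Theorem 2:** Here $K=4\exp(-4a)$, and (2.4) reduces to
$$\dot x=4ex,\qquad \dot{\tilde x}=x-\tilde x,\qquad y=(3x+\tilde x)/4,\qquad \dot z=D(gy-z).$$
The zeros of $\Xi$ in the closed right half-plane are those of $\lambda(\lambda+1)(\lambda+D)+\gamma D(\lambda+2)^2$. The Routh–Hurwitz condition $(1+D+\gamma D)(D+4\gamma D)>4\gamma D$ always holds. This proves the first claim.

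Put $\omega=x/\tilde x$, so that $\dot\omega/\omega=4e-(\omega-1)$, and define
$$V=\frac1{16}\Big[3x+\tilde x\Big(1+\ln\omega+\tfrac34(\omega-1)^2+\tfrac12H(\omega)\Big)\Big]-\frac14\ln x+\frac1D\int_z^1(G-1).$$
Direct differentiation gives
$$\dot V=-\tfrac1{16}y(\dot\omega/\omega)^2-\tfrac1{32}\tilde x(\omega-1)H(\omega)+e(z-1). \tag{5.6}$$

For $\delta,\varepsilon>0$, choose
$$D=\delta\varepsilon^3,\qquad \mu(S)=\frac{4(1+\varepsilon)S}{\varepsilon+S},\qquad S_{in}=1+\frac1{\delta\varepsilon^2}.$$
Then $S^*=1$, $z=1+\delta\varepsilon^2(1-S)$ and $\dot S=\varepsilon(z-gy)$. Also $e=\varepsilon h+O(\varepsilon^2)$, where $h=1-1/S$. Thus $(x,S)$ is slow, and the manifold $\omega=1$ is normally attracting at $\varepsilon=0$.

By Fenichel's theorem [11], over any compact set of positive $(x,S)$ this manifold persists as a locally invariant graph, of class $C^3$ in $(x,S,\varepsilon)$. On the graph, $\dot\omega=O(\varepsilon^2)$, and so $\omega-1=4\varepsilon h+O(\varepsilon^2)$. In the time $\varepsilon t$, the flow on the graph is an $O(\varepsilon)$ perturbation of
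$$x'=4hx,\qquad S'=1-x .$$
The orbits of this system are the closed level curves of $\frac14H(x)+H(S)$. Up to a constant, $V$ differs from that function by $O(\varepsilon)$ in $C^1$. By (5.6), the change of $V$ during one turn near such an orbit is
$$-\varepsilon^2\oint\big(xh^3+\delta(S-1)h\big)+O(\varepsilon^3). \tag{5.7}$$

Along these orbits, $\oint(x-1)h^3=0$ and $\oint h(x-1)\ln x=0$, because both integrands are derivatives. Integrating $(h^2\ln x)'$ therefore gives
$$2\oint xh^3=2\oint h^3=\oint h(S^{-2}-1)(x-1)\ln x<0 .$$
Fix one orbit, and choose $\delta$ so small that the leading term of (5.7) is positive on it. On sufficiently small orbits the leading term is negative, because $(S-1)h$ is quadratic and $xh^3$ is cubic.

For small $\varepsilon$, the change of $V$ thus vanishes at an intermediate point of the section $\{S=1,\ x>1\}$. Since $V$ is strictly monotone along that part of the section, this point lies on a periodic orbit. With $b=gx$, the function $f(t,a)=f^*(a)b(t-a)$ gives the required periodic solution. ◁

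At the threshold $k_c$, the quadratic part of the dissipation is degenerate, so the cubic terms must cancel exactly. The next lemma shows that a small failure of this cancellation can be repaired.

**Lemma 2:** *Let $\ell_j,\alpha_j$ be scalar functions and $F_j$ an $\mathbb R^2$-valued function of $(\xi,u)\in Z_j\subseteq\mathbb R^2\times\mathbb R$. Suppose that, on a fixed neighborhood of the origin, they are smooth and converge with all derivatives to $\ell,\alpha,F$. Let $F_j,\alpha_j$ be affine in $u$ and vanish at the origin. Write $\mathsf D_jU=\nabla U\cdot F_j+\alpha_jU$ for functions $U(\xi)$, and assume the following.*

*(H1) The linear part $A\xi+Bu$ of $F$ has $B\ne0$, and the eigenvalues of $A$ are nonzero and purely imaginary.*

*(H2) The second-order Taylor polynomial of $\ell_j$ is $u_j^2+\pi_j(\xi)$ plus the derivative of a quadratic form $U_j(\xi)$ along the linear part of $F_j$. Here $u_j\to u$ are linear forms, and $\pi_j\to\pi$ are nonnegative quadratic forms.*

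*(H3) Near the origin, $\ell-\pi=u^2+O(|(\xi,u)|^3)$ and $\ell-\pi\ge c(u^2+|\xi|^4)$.*

*(H4) For every neighborhood $O$ of the origin there is $c_O>0$ such that $\ell_j\ge c_O(1+u^2)$ on $Z_j\setminus O$ for all large $j$.*

*Then, for large $j$, there is $\tilde U_j\in C_c^\infty(\mathbb R^2)$ with $\ell_j-\mathsf D_j\tilde U_j>0$ on $Z_j\setminus\{0\}$.*

**Proof of Lemma 2:** By (H1), the map $U\mapsto\nabla U\cdot(A\xi+Bu)$ is injective on quadratic forms. Indeed, a nonzero form conserved by $A$ is definite, so its derivative in the direction $B$ is nonzero. Comparing (H2) with (H3) therefore gives $U_j\to0$.

Use $(\xi,u_j)$ as coordinates. The function
$$\ell_j-\mathsf D_jU_j-\pi_j-(\ell-\pi)(\xi,u_j)$$
tends to zero in $C^4$ and has no Taylor terms of degree less than three.

If $\pm i\omega$ are the eigenvalues of $A$, then $U\mapsto\nabla U\cdot A\xi$ has eigenvalues $\pm i\omega,\pm3i\omega$ on cubic forms, and so it is invertible there. Hence we can add to $U_j$ a cubic form, tending to zero, that removes the cubic terms on $u_j=0$. The remainder is
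$$o(1)\big(|u_j|(|\xi|^2+u_j^2)+|\xi|^4\big)=o(1)(u_j^2+|\xi|^4).$$
By (H3), we obtain the required positivity on a fixed neighborhood of the origin.

Finally, multiply the corrector by a fixed cutoff that equals $1$ near $\xi=0$. Then $\mathsf D_j\tilde U_j=o(1)(1+|u|)$ everywhere, and (H4) gives positivity away from the origin. ◁

**Proof of Theorem 3:** Assumption (A) holds. Rescale time by $D+L$, and put $d=D/(D+L)$ and $\kappa=1+\tilde k/(D+L)$. Then $K=\kappa\exp(-\kappa a)$, $Q=\exp(-a)$, and
$$\dot x=\kappa ex,\qquad \dot y=gx-y,\qquad \dot z=d(gy-z). \tag{5.8}$$
Let $p=x/y$, $v=y/z$, $P=p-1$ and $W=v-1$. Along a complete solution, $K\le\kappa Q$ gives $p\le\kappa$. Then $gy\ge b/\kappa$, and $d\le1$ gives $v\le\kappa/d$. We also record
$$J:=\dot y/y=pe+P,\qquad \dot P=p\big((\kappa-p)e-P\big).$$

*Part (i).* The characteristic polynomial is $\lambda(\lambda+1)(\lambda+d)+\gamma d(\lambda^2+2\lambda+\kappa)$. It is Hurwitz exactly when
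$$2\gamma d+(1+d)/\gamma>\kappa-2-3d .$$
The minimum of the left side over $\gamma>0$ is $2\sqrt{2d(1+d)}$. Thus the polynomial is Hurwitz for all $\gamma$ if $\tilde k<k_c$, and it has a root with positive real part for some $\gamma$ if $\tilde k>k_c$.

Monod kinetics realize every $\gamma>0$. For $\tilde k>0$, every $(x,y,z)$ near $(1,1,1)$ comes from a state near $(f^*,S^*)$. This proves (i). By Lemma 1, it remains only to exclude nontrivial complete solutions in (ii) and (iii).

*Part (ii).* Let $V_1=x/\kappa+y\Phi(p)$. Differentiation gives
$$egy-\dot V_1=y\big[e^2-e(\kappa p\ln p-P^2)+P^2\big]. \tag{5.9}$$
Put $e_1=p\ln p-P^2/2$. The function $P-e_1$ vanishes to second order at $p=1$ and has second derivative $P/p$. Together with its values at $p=0$ and $p=3$, this gives, for $0<p\le3$,
$$\tfrac12\le e_1/P\le1,\qquad e_1=P-\tfrac16P^3+O(P^4),\qquad P^2-e_1^2\ge cP^4. \tag{5.10}$$

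For $1\le\kappa\le2$ and $p\le2$, we have $0\le(\kappa p\ln p-P^2)/P\le2e_1/P\le2$. So (5.9) is nonnegative, and
$$\frac d{dt}\Big[V_1-\frac{\ln x}\kappa+\frac1d\int_z^1(G-1)\Big]\le e(z-1).$$
The right side is negative unless $z=1$. If $z\to1$, then $\dot z\to0$, $y\to1$, $\dot y\to0$ and $b\to1$. The invariance argument proves (ii).

*Part (iii): a linear identity.* By (ii), we may assume $\kappa>2$. The condition $\tilde k\le k_c$ is equivalent to
$$m:=2+d-\kappa+2\sqrt{\kappa d}\ge0 .$$
The linearized equations are $\dot P=(\kappa-1)e-P$ and $\dot W=(1-d)e+P-dW$. Define linear forms $\varphi_0,\varphi_1,\varphi_2$ by
$$P=(\kappa-1)(\varphi_1+d\varphi_0),\qquad W=(1-d)\varphi_1+(\kappa-d)\varphi_0,\qquad e=\varphi_2+(1+d)\varphi_1+d\varphi_0 .$$
Along the linearized equations, $\dot\varphi_0=\varphi_1$ and $\dot\varphi_1=\varphi_2$. Moreover, $e+W=\varphi_2+2\varphi_1+\kappa\varphi_0$. Hence
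$$e(e+W)=\big(\varphi_2+\sqrt{\kappa d}\,\varphi_0\big)^2+m\varphi_1^2+\frac d{dt}\big(\text{a quadratic form in }P,W\big). \tag{5.11}$$

It suffices to consider a sequence of parameters with $m\ge0$ and $d\to0$ or $d\to1$, and to exclude nontrivial complete solutions, for all admissible pairs, along a subsequence.

*Part (iii): the case $d\to0$.* Put $\nu=\sqrt{2d}$ and $\kappa=2+\theta\nu$. We may assume $\theta\to\theta_*\in[0,2]$. Let $n=z/y$ and $\varsigma=1-\sqrt n$, so that $n\ge\nu^2/(2\kappa)$. Define
$$V=\frac z\kappa H\Big(\frac xz\Big)+y\Big[\Phi(p)-2\nu P\varsigma+\frac d{2\kappa^2}\ln^2p\Big],\qquad \mathcal D=e(gy-z)-\dot V .$$
The derivative of $V+d^{-1}\int_z^1(G-1)$ is $-\mathcal D$. Set
$$\Delta=e-e_1+\nu\varsigma,\qquad \Sigma=\tfrac14(n-1)\ln n-\varsigma^2 .$$
Then $\Sigma>0$ for $n\ne1$, $\Sigma\sim\varsigma^4/12$ near $n=1$, and $(n-1)\ln n\le C(1+\Sigma)$. Using (5.9), we find
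$$\frac{\mathcal D}y=\Delta^2+(P^2-e_1^2)+\nu^2\Sigma+(2-\theta)\nu P^2+E_1+E_2+E_3+E_4, \tag{5.12}$$
where
$$
\begin{aligned}
E_1&=\nu(PJ-2P^2)-\theta\nu(ep\ln p-P^2),\\
E_2&=2\nu\varsigma\big(\dot P+\tfrac12PJ-e+e_1\big),\\
E_3&=\Big(\frac d\kappa-\frac d2\Big)(n-1)\ln n-\frac d\kappa e\ln n-\nu dP\,\frac{g-n}{\sqrt n},\\
E_4&=\frac d\kappa(1-n)\ln p+\frac d{\kappa^2}J\big(\ln p-\tfrac12\ln^2p\big).
\end{aligned}
$$

Let $\mathcal N=\Delta^2+P^4+\nu^2\Sigma$ and $\mathcal M=\mathcal N+\nu^2$. We claim that $E_i\ge-o(1)\mathcal M$, uniformly in all variables.

The quantities $P^2$, $\nu(1+\sqrt n)$, $e-e_1$ and $e-P$ are $O(\mathcal M^{1/2})$. In addition,
$$\nu^2(1+n)|P|=o(\mathcal M). \tag{5.13}$$
Indeed, for any $n_0>1$, the left side is at most $(1+n_0)\nu^{1/2}\mathcal M$ when $n\le n_0$, and at most $C\mathcal M/\ln n_0$ when $n>n_0$. We now take the four terms in turn.

1. We have $E_1=O(\nu|P|\mathcal M^{1/2})=O(\nu^{1/2}\mathcal M)$.

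2. By (5.10), the bracket in $E_2$ equals $\frac12(e-e_1)P(2-p)+\theta\nu pe+O(|P|^3)$. This is $O((|P|+\nu)\mathcal M^{1/2})$. Hence $E_2=o(\mathcal M)$ by (5.13).

3. The first term of $E_3$ is $O(\nu\mathcal M)$. The second is $O(\nu^2|\ln n|(|P|+\mathcal M^{1/2}))$, which is $o(\mathcal M)$: use $\ln n\le2\sqrt n$ for $n\ge1$ and $|\ln n|\le C\ln(1/\nu)$ for $n<1$. Since $\nu/\sqrt n\le C$, the third is $O(\nu^2|P|(1+n+|e|))=o(\mathcal M)$.

4. For $p\ge1/2$, the same last bound applies to $E_4$. For $p<1/2$, we have $(1-n)\ln p\ge\ln p$ and $P(\ln p-\frac12\ln^2p)\ge\frac14\ln^2p$. So $E_4\ge-C\nu^2(1+|e|)\ge-C\nu^2\mathcal M$, because $\mathcal M\ge1/16$ there.

This proves the claim. Since $\nu P^2\le\mathcal M$ and $\theta_*\le2$, (5.10) and (5.12) give
$$\mathcal D/y\ge c\,\mathcal N-o(1)\mathcal M. \tag{5.14}$$

We apply Lemma 2 in the time $\nu^{1/2}t$, with
$$\xi=(\nu^{-1/2}P,\ \varsigma),\qquad u=\Delta/\nu,\qquad \ell_j=\frac{\mathcal D}{\nu^2y},\qquad \alpha_j=\nu^{-1/2}J,$$
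and with $F_j$ the velocity of $\xi$. Near the origin these functions are analytic in $(\nu^{1/2},\theta,\xi,u)$, including at $\nu=0$, and the $E_i$ are $o(\nu^2)$. The limits are
$$F=\big(u-\xi_2-\xi_1^2,\ (1-\xi_2)\xi_1\big),\qquad \ell=u^2+\tfrac13\xi_1^4+\Sigma+(2-\theta_*)\xi_1^2 .$$
Thus (H1) and (H3) hold with $\pi=(2-\theta_*)\xi_1^2$, and (5.14) gives (H4).

For (H2), note that $V/y$ vanishes to second order at $p=v=1$, so (5.11) applies. In the linearized variables,
$$\varphi_0\to\xi_2,\qquad \nu^{-1/2}\varphi_1\to\xi_1,\qquad \nu^{-1}\varphi_2\to u-\xi_2 .$$
Also $\sqrt{\kappa d}/\nu\to1$ and $m/\nu\to2-\theta_*$. This is (H2).

After $\nu^{3/2}y\tilde U_j(\xi)$ is added to $V$, the dissipation is positive unless $p=v=g=1$, which means $x=y=z=1$. The invariance argument finishes this case.

*Part (iii): the case $d\to1$.* We may assume $\kappa\to\kappa_*\in[2,9]$ and $p,v\le10$. Let $s=1-1/g$, and let a prime denote $g^{-1}\frac{d}{dt}$. Then
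$$p'=p\big((\kappa-1)s-P\big),\qquad v'=v\big(P+(1-d)s-dW\big),\qquad z'=dz(s+W).$$
For any continuous $\phi$, the product $\phi(s)(s+W)$ is the derivative of a function of $z$. It therefore suffices to find $\phi$ and $V(p,v)$ such that
$$\ell=\phi(s)(s+W)-V'$$
is positive unless $s=P=W=0$.

Take first $\phi(s)=s$ and $V_0=H(p)/(2\kappa_*-2)+H(v)/4$. Then $\ell$ is a quadratic form in $(s,P,W)$ for all parameter values. At $(d,\kappa)=(1,\kappa_*)$ it equals
$$u^2+\Big(\frac1{2\kappa_*-2}-\frac1{16}\Big)P^2,\qquad u:=s-\frac{P-2W}4 .$$
If $\kappa_*<9$, adding a small positive multiple of $H(v)$ to $V_0$ makes this form positive definite. It remains so for nearby parameters, and we are done.

Now let $\kappa_*=9$ and $\xi=(P,W)$. We construct a function $U$ on $(0,10]^2$ with the following properties. It is $C^1$, the functions $pU_p$ and $vU_v$ are bounded, $U$ is smooth and $O(|\xi|^3)$ near $\xi=0$, and at $(d,\kappa)=(1,9)$
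$$s^2(s+W)-U'\ge c|\xi|^4\qquad\text{on }u=0. \tag{5.15}$$

Put $E=p-v$ and $\varrho=p/v$. On $u=0$,
$$v'=vE,\qquad \varrho'=-3\varrho W,\qquad E'=E^2-3WE-3Wv .$$
Write $\simeq$ for equality modulo derivatives of polynomials in $p,v$ and of multiples of $\ln p,\ln v$. Then $W\simeq0$, and $Ev^i\simeq0$ for every integer $i\ge0$. Differentiating $E^2$ and $E(v-2)$ gives $E^3\simeq3E^2W$ and $3W^3\simeq2E^2W$. Hence
$$64s^2(s+W)=E^3+E^2W-5EW^2+3W^3\simeq6E^2W .$$

Let $h(\varrho)=\min\{(\varrho-1)^2,200\}$. Then $Wh(\varrho)$ is the derivative of a function of $\varrho$ whose derivative in $\ln\varrho$ is bounded. With $\omega=(\varrho-1)/(\varrho+1)$, we have
$$T:=W\big(E^2-h(\varrho)\big)\ge W^2\omega^2 .$$
Indeed, if $(\varrho-1)^2\le200$, then $T=W^2(\varrho-1)^2(1+v)$. Otherwise $v<2/3$ and $T\ge100/3$.

Next, $\omega'=-\frac32(1-\omega^2)W$, $W'=v(p+v)\omega$ and $v^2\ge\frac12-W^2$. These give
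$$(W\omega^3-W^3\omega)'\ge\tfrac12\omega^4+\tfrac32W^4-CW^2\omega^2 .$$
Add a small multiple of this derivative to $6T$. Since $|P-W|\le20|\omega|$, we obtain (5.15), with a function $U$ that is smooth near $\xi=0$ and has bounded $pU_p$ and $vU_v$.

By construction, $U'=O(|\xi|^3)$ on $u=0$. The linearized flow on $u=0$ has eigenvalues $\pm i\sqrt3$. So the linear part of $U$ vanishes, and its quadratic part is a multiple of that of the first integral $H(p/v)+3H(1/v)$. Subtracting a function of this first integral that is constant for large values, we achieve $U=O(|\xi|^3)$.

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(s)=s^2$ on $[-6,6]$, an interval that contains all values of $s$ on $u=0$. Take $\phi=s+\vartheta\chi$ and $V=V_0+\vartheta U$. At $(d,\kappa)=(1,9)$, (5.15) gives
$$\ell\ge u^2+c\vartheta|\xi|^4-C\vartheta|u|(|\xi|^2+|u|).$$
For a small fixed $\vartheta>0$, it follows that $\ell\ge c(u^2+|\xi|^4)$.

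Let $\ell_j$ be the function obtained from the same $\phi$ and $V$ with the parameters of the sequence. We check the hypotheses of Lemma 2 with $\alpha_j=0$ and $\pi=0$. We have just proved (H3), and (H1) holds with $B=(8,0)$. Since $\ell_j-\ell=o(1)(1+|u|)$, (H4) holds. Finally, (5.11) with $s$ in place of $e$ gives (H2), because $m\to0$ and $\varphi_2+3\varphi_0=u$ at $(1,9)$. Lemma 2 and the invariance argument complete the proof. ◁

## 6. Conclusions

Relative entropy gives global stability for birth kernels of any shape, under an explicit bound on the variation of the consumption per birth. For general kernels, stability of all linearizations does not imply global stability. For the model of Toth and Kot it does, up to and including the threshold $k_c$, when $L/D$ is small or large. We expect the same threshold for every $L/D$, but the range $c_0<L/D<C_0$ remains open.
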